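\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Outside}{\mathsf{Outside}}
\newcommand{\Pairs}{\mathsf{Pairs}}
\DeclareMathOperator{\mse}{mse}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\TV}{TV}
\allowdisplaybreaks

\title{Tight Bounds for Fine-Grained Distinct Element Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

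\begin{document}
\maketitle

\begin{abstract}
We study the communication that $\alpha$ servers, each holding a subset of $[n]$, need in order to estimate the size $F_0$ of their union to accuracy $\eps$, when there are $C=\beta F_0$ pairwise collisions. For $\beta\ge1$ and $m=\min(F_0,1/\eps^2)$, Diakonikolas, Kane, Lee, Pittas, Woodruff and Zhou gave the bounds $\bO(\alpha\log n+\sqrt\beta\,m\log n)$ and $\Omega(\alpha+\sqrt\beta\,m)$. We improve both. With public randomness, and given bounds on $F_0$ and $C$, the complexity is
\[
\Theta\left(\alpha+\sqrt\beta\,m\log\frac{2\alpha}{\sqrt\beta}\right).
\]
We also settle the range $\beta<1$. This determines the complexity up to an absolute constant for every number of servers, universe size, number of distinct elements, number of collisions and accuracy, including exact counting. Finally, we show that the factor $\log\alpha$ in the known protocol for duplication detection is necessary, even on a blackboard and over a universe of linear size.
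\end{abstract}

\section{Introduction}
Counting distinct elements has been a basic problem of sublinear computation since the work of Flajolet and Martin~\cite{FM85}. In its distributed form, server $i\in[\alpha]$ holds a set $S_i\subseteq[n]$. A coordinator wants to estimate $F_0(S)=|S_1\cup\dots\cup S_\alpha|$ while exchanging few bits with the servers. The sketch of \cite{KNW10} gives a $(1+\eps)$-approximation with $\bO(\alpha/\eps^2+\alpha\log n)$ bits, and Woodruff and Zhang~\cite{WZ12,WZ14} showed that this is optimal in the worst case for private randomness.

In the hard instances, a typical item is stored on $\Omega(\alpha)$ servers. Diakonikolas, Kane, Lee, Pittas, Woodruff and Zhou~\cite{DKL25} therefore proposed to measure a dataset by its number of \emph{pairwise collisions}, $C(S)=\sum_{i<i'}|S_i\cap S_{i'}|$. Write $C(S)=\beta F_0(S)$ and $m=\min(F_0(S),1/\eps^2)$. For $\beta\ge1$, they gave a protocol with $\bO(\alpha\log n+\sqrt\beta\,m\log n)$ bits and a lower bound of $\Omega(\alpha+\sqrt\beta\,m)$. For $\beta\le1$, they gave a protocol with $\tilde{\bO}(\alpha\log n+\max(\beta/\eps^2,C(S))\log n)$ bits and a lower bound of order $\beta/\eps^2$.

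The upper bounds pay $\log n$ bits for each sampled copy of an item, while the lower bounds account for one bit. We know of no later work that narrows this gap. Related results give evidence in both directions. Two parties can find the intersection of their sets with $\bO(1)$ bits per item~\cite{BCK14}. On the other hand, deciding whether $\alpha$ sets cover $[n]$ takes $\Omega(n\log\alpha)$ bits even on a blackboard~\cite{BO15}. This leads to the question:
\begin{quote}
\emph{How many bits does each copy of an item cost, and what is the complexity of distinct element estimation, up to a constant factor, as a function of the number of collisions?}
\end{quote}

\subsection{Our Contributions}
We show that the cost is $\log(2\alpha/\sqrt\beta)$ bits when $\beta\ge1$, and $\log\alpha$ bits when $\beta\le 1$. Like the sampling protocols of \cite{DKL25}, our protocols use public randomness. Our first result improves \cite[Theorem 1.1]{DKL25}.

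\begin{theorem}\label{thm:oblivious}
For $\eps\in(0,1)$, there is a protocol that is given neither $F_0(S)$ nor $C(S)$ and has the following guarantee. On a nonempty dataset $S$, let $\beta=\max(1,C(S)/F_0(S))$. With probability at least $\frac23$, the protocol outputs a $(1+\eps)$-approximation to $F_0(S)$ and uses
\[
\bO\left(\alpha\log\log(4F_0(S))+\sqrt\beta\,\min\left(F_0(S),\frac1{\eps^2}\right)\log\frac{2\alpha}{\sqrt\beta}\right)
\]
bits of communication.
\end{theorem}

The bound does not depend on $n$. It is never worse than the previous one, because $\sqrt\beta\,m\log(2\alpha/\sqrt\beta)\le\alpha+\sqrt\beta\,m\log(2m)$.

Our main theorem shows that the second term is optimal, and also covers small numbers of collisions. Let $\CC(\alpha,n,F,C,\eps)$ be the least worst-case communication of a protocol that, on every $S$ with $F_0(S)\le F$ and $C(S)\le C$, outputs $F_0(S)\pm\eps F$ with probability at least $\frac23$. Put $\beta=C/F$ and
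\[
\Sigma(\eps)=\alpha\log\left(2+\min\left(\frac F\alpha,\frac1{\eps\sqrt\alpha}\right)\right),
\qquad
\Lambda=\begin{cases}
\min\left(F,\frac\beta{\eps^2}\right)\log(2\alpha)&\text{if }\beta\le1,\\[4pt]
\sqrt\beta\,\min\left(F,\frac1{\eps^2}\right)\log\frac{2\alpha}{\sqrt\beta}&\text{if }\beta\ge1.
\end{cases}
\]
We set $x/0=\infty$ for $x>0$, $\Lambda=0$ when $C=0$, and $\Sigma(x)=\infty$ for $x<0$.

\begin{theorem}[Main theorem]\label{thm:main}
For all integers $\alpha\ge2$, $n\ge F\ge1$ and $0\le C\le\alpha^2F$, and all $\eps\in[0,\frac12)$,
\[
\CC(\alpha,n,F,C,\eps)=\Theta\Big(\min\big\{\Sigma(\eps-\beta/2),\ \Sigma(\eps)+\Lambda\big\}\Big),
\]
with absolute implied constants. For $C\le F$, the same holds in the blackboard model.
\end{theorem}

This is the whole range: there are never more than $\alpha^2F$ collisions, and for $\eps\ge\frac12$ the answer $F/2$ is always correct. Table~\ref{tab:summary} lists the regimes. The term $\Sigma$ is the cost of estimating the total size of the sets, which was known up to logarithmic factors; see~\cite{HYZ12}. Our main contribution is the term $\Lambda$.

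\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|}\hline
Collisions $C=\beta F$&Communication, up to a constant factor\\\hline
$1\le\beta\le\alpha^2$&$\alpha+\sqrt\beta\,\min(F,1/\eps^2)\log(2\alpha/\sqrt\beta)$\\\hline
$2\eps<\beta\le1$&$\Sigma(\eps)+\min(F,\beta/\eps^2)\log\alpha$\\\hline
$\eps<\beta\le2\eps$&$\min\{\Sigma(\eps-\beta/2),\ \Sigma(\eps)+\eps^{-1}\log\alpha\}$\\\hline
$0\le\beta\le\eps$&$\Sigma(\eps)$\\\hline
\end{tabular}
\caption{The four regimes of Theorem~\ref{thm:main}.}\label{tab:summary}
\end{table}

We use additive error because it puts the threshold exactly at $\beta=2\eps$. For relative error $\eps<\frac14$ under the promise $F\le F_0(S)\le2F\le n$, the complexity lies between $\CC(\alpha,n-F,F,C,2\eps)$ and $\CC(\alpha,n,2F,C,\eps/2)$. For the lower bound, give $F$ fresh items to one server. So the table also holds for relative error when $\beta\notin(\eps,4\eps]$.

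All our lower bounds apply to private randomness. Our protocols can be run with private randomness for $\bO(\alpha\log(\alpha n))$ more bits, since by Newman's argument~\cite{New91} the coordinator need only announce one of $\bO(\alpha n)$ fixed random strings.

For $\beta<1$, the comparison with \cite{DKL25} needs some care. Their lower bound $\Omega(\beta/\eps^2)$ should be read with $\beta>2\eps$ and $\beta/\eps^2\le F_0$. The entry $\Omega(\beta F_0)$ in their Table~1 cannot hold for large $F_0$, as it would exceed the worst-case upper bound. Our proofs use neither statement.

We also consider \emph{duplication detection}. A duplicate is an item held by at least two servers. Each server has at most $s$ items, and the goal is to distinguish fewer than $(1-\eps)C$ duplicates from more than $(1+\eps)C$. With $m=\alpha s/\max(1,C\eps^2)$, \cite[Theorem 1.5]{DKL25} gives the lower bound $\Omega(m)$, and the protocol in that paper loses a factor $\log\alpha$. We show that the loss is necessary once $m\ge\alpha$.

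\begin{theorem}\label{thm:dup}
Let $\alpha\ge2$, $n\ge\alpha s$, $1\le C\le\alpha s/100$, $\eps\in(0,1)$ and $m=\alpha s/\max(1,C\eps^2)$. Duplication detection with success probability $\frac23$ requires $\Omega(m\log\min(\alpha,m))$ bits, even in the blackboard model. In the coordinator model, $\bO(\alpha+m\log\min(\alpha,m))$ bits suffice.
\end{theorem}

\paragraph{Paper organization.}
Section~\ref{sec:lb} derives the lower bounds from the hardness of two communication games. Section~\ref{sec:ub} gives the protocols. The two games are analyzed in Section~\ref{sec:games}, and Theorem~\ref{thm:dup} is proved in Section~\ref{sec:dup}.

\subsection{Preliminaries}
We write $\log$ for $\log_2$ and measure information in nats. We use $\TV$ for total variation distance, $\KL$ for relative entropy, and $\kl(p\|q)$ for the relative entropy of two Bernoulli distributions. Recall that $\kl(p\|q)\ge(\sqrt p-\sqrt q)^2$ and $\kl(p\|q)\ge p\ln(p/q)-p$.

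Let $F_1(S)=\sum_i|S_i|$, and let $f_x$ be the number of servers that hold $x$. With sums over the items present,
\begin{equation}\label{eq:excess}
F_1(S)-F_0(S)=\sum_x(f_x-1)\le C(S),\qquad\sum_x(f_x-1)^2\le2C(S).
\end{equation}

\paragraph{Communication complexity.}
In the \emph{coordinator model}, a coordinator without input has a private link to each server. It decides from the transcript which link is used next, and it produces the output. A server's messages depend only on its input, the public randomness and the history of its link. In the stronger \emph{blackboard model}, everyone sees every message, and the transcript determines the next speaker.

Once the randomness is fixed, a $T$-bit protocol in either model partitions all inputs, including those outside the promise, into at most $2^T$ \emph{boxes} $K_1\times\dots\times K_\alpha$, one for each transcript. In the coordinator model, the side $K_i$ depends only on the history $\Pi_i$ of link $i$. Writing this history over a five-letter alphabet (a bit with its direction, or an end mark) gives
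\begin{equation}\label{eq:links}
\sum_iH(\Pi_i)\le2(T+\alpha).
\end{equation}
We call a random variable $\Pi$ \emph{rectangular} for $(A,B)$ if $\Pr[\Pi=\pi\mid A,B]=u_\pi(A)v_\pi(B)$ for some nonnegative functions $u_\pi,v_\pi$.

\paragraph{Mean squared error.}
Let $\mse(G\mid\Pi)=\E\,\Var[G\mid\Pi]$. This is the least mean squared error of an estimate of $G$ from $\Pi$. It does not increase when we condition on more, and its square root is a seminorm in $G$. As in \cite{BGW20,SY26}, we convert success probability to mean squared error.

\begin{lemma}\label{lem:clip}
Let $G$ be a sum of independent Bernoulli variables with $\Var[G]\le t$, where $t\ge1$, and let $\delta\in(0,1)$. If a function $\widehat G$ of $\Pi$ satisfies $\Pr[|\widehat G-G|>\delta\sqrt t]\le3\delta$, then $\mse(G\mid\Pi)\le49\sqrt\delta\,t$.
\end{lemma}
\begin{proof}
Let $G'$ and $\widehat G'$ be $G$ and $\widehat G$ clipped to the interval $\E G\pm\delta^{-1/4}\sqrt t$. Since $\E(G-\E G)^4\le3t^2+t\le4t^2$, we have $\|G-G'\|_2\le2\delta^{1/4}\sqrt t$. Also $\|G'-\widehat G'\|_2\le\delta\sqrt t+2\delta^{-1/4}\sqrt{3\delta t}$. The two bounds add up to at most $7\delta^{1/4}\sqrt t$.
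\end{proof}

We use one combinatorial fact. A largest antichain in a product of chains is a middle level~\cite{BTK51}, and the size of that level is bounded in~\cite{MR08}.

\begin{fact}\label{fact:anti}
For integers $u\ge2$ and $s\ge1$, every antichain in $[u]^s$ has $\bO(u^{s-1}/\sqrt s)$ elements.
\end{fact}

\subsection{Technical Overview}
\subsubsection{Protocols}
After subsampling the universe as in \cite{DKL25}, it remains to count the sampled items exactly. We split them into buckets of about $\alpha$ copies each, and name items by hash values that are only long enough to separate one bucket. The cost is close to that of describing who holds what, but some buckets will contain hash collisions. We give a test that checks any collection of buckets with one bit from each server. Running these tests on a binary tree, as in amortized equality testing~\cite{FKNN95,BCK14}, removes all errors at a constant-factor cost.

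\subsubsection{Lower Bounds}
\paragraph{A variance decomposition.}
We show that the count has large variance given a short transcript. Sawettamalya and Yu~\cite{SY26} introduced a two-party direct sum for this variance, which Wang~\cite{Wan26} refined. Their theorems lose an additive constant of information per coordinate, while our coordinates may carry much less than one bit. We use their coordinate decomposition, but do not communicate the conditional means that arise in it. Instead we observe that each martingale increment is the contribution of one coordinate, plus a function of Alice's input there, plus a function of Bob's input there. An AND of two bits cannot be cancelled by such functions.

\paragraph{Many collisions.}
As in \cite{WZ14}, one server holds a reference set, and the other servers are independent given this set. The earlier bound puts the instance on $\sqrt\beta$ servers. We spread it over all $\alpha$ servers, so each has density about $\sqrt\beta/\alpha$. Each link then faces a counting version of lopsided set disjointness (cf.~\cite{Pat11}), and pays $\log(2\alpha/\sqrt\beta)$ bits per item.

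\paragraph{Few collisions.}
Now the sets are almost disjoint but fill a constant fraction of the universe. They are therefore dependent, and the variances of different links need not add. We instead split the servers into two \emph{random} halves. The variance decomposition says that a correct protocol must help to predict which half owns a typical item. We show that this requires $\Omega(\log\alpha)$ bits per item.

The difficulty is that the prediction is made with side information that depends on the split. To remove this dependence, we compare the input with a product distribution. The prediction is then close to a sum of small terms, each depending on the transcript and one server's input. Such a sum can be estimated from the inputs of a few random servers, without knowing the split. This last step is in the spirit of correlation rounding~\cite{RT12}.

\section{Distributed Distinct Element Estimation}
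In this section we prove Theorems~\ref{thm:oblivious} and~\ref{thm:main}, assuming Theorems~\ref{thm:outside} and~\ref{thm:pairs} below.

\subsection{Lower Bounds for Distinct Element Estimation}\label{sec:lb}
We identify sets with their indicator vectors. The first game is played across a single link.

\begin{definition}[$\Outside$]
In $\Outside(N,\sigma,\tau)$, the pairs of bits $(A_j,B_j)$, $j\in[N]$, are independent. The bit $B_j$ is uniform. The bit $A_j$ is $1$ with probability $\sigma$ if $B_j=1$, and with probability $\tau$ if $B_j=0$. The goal is to estimate $G=|A\setminus B|$.
\end{definition}

\begin{theorem}\label{thm:outside}
There is a constant $\sigma_0\in(0,\frac1{512}]$ such that the following holds for $0<\tau\le\sigma\le\sigma_0$. If $\Pi$ is rectangular for $(A,B)\sim\Outside(N,\sigma,\tau)$ and $H(\Pi)\le\frac1{200}N\sigma\ln\frac1\sigma$, then $\mse(G\mid\Pi,B)\ge\tau N/64$.
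\end{theorem}

For the second game, fix $\rho=10^{-8}$ and $\tau_0=\rho^2/4$. Call $k$ \emph{admissible} if $k=2$, or if $k$ is even and $k\ge\rho^{-4}$. For $x\ge2$, the largest admissible $k\le x$ satisfies $\log k=\Omega(\log x)$.

\begin{definition}[$\Pairs$]
In $\Pairs(k,N,\tau)$, player $i\in[k]$ holds row $X_i$ of a matrix $X\in\{0,1\}^{k\times N}$ with independent columns. A column is a uniformly random vector of weight one with probability $\rho$, a uniformly random vector of weight two with probability $\tau$, and zero otherwise. The goal is to estimate the number $G$ of columns of weight two.
\end{definition}

\begin{theorem}\label{thm:pairs}
Let $k$ be admissible, $0<\tau\le\tau_0$, and $X\sim\Pairs(k,N,\tau)$. Fix a partition of $(\{0,1\}^N)^k$ into boxes, and let $\Pi$ be the box containing $X$. If $H(\Pi)\le\rho^2N\ln k$, then $\mse(G\mid\Pi)\ge\tau N/16$.
\end{theorem}

\begin{corollary}\label{cor:pairs}
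For the same parameters, suppose that $G$ can be estimated with mean squared error less than $\tau N/16$ from the sizes $|X_1|,\dots,|X_k|$ and the transcript and public randomness of a $T$-bit blackboard protocol. Then $T+k=\Omega(N\log k)$.
\end{corollary}
\begin{proof}
Fix the randomness so that the error bound still holds. The transcript and the sizes together define a partition into boxes. Each size is a nonnegative integer with mean at most $N/k$, so its entropy is at most $1+\ln(1+N/k)\le1+\sqrt{N/k}$. Theorem~\ref{thm:pairs} gives $T+k+\sqrt{kN}>\rho^2N\ln k$, and $\sqrt{kN}\le\frac12\rho^2N\ln k+\bO(k)$.
\end{proof}

For the rest of this subsection, fix parameters as in Theorem~\ref{thm:main}, and let $\delta\in(0,\tau_0^2/2]$ be a sufficiently small absolute constant. By taking the median of a constant number of runs, it suffices to bound the communication $T$ of a protocol with failure probability $\delta$. Only Lemma~\ref{lem:many} needs the coordinator model. To \emph{replicate} an instance $r$ times means to replace each item by $r$ items with the same owners.

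We begin with the cost of adding up the sizes. A \emph{random padding} gives server $i$ a set of $a_i$ items reserved for that server, where the $a_i$ are independent and uniform on $\{0,\dots,b\}$ and $b=\lfloor F/(2\alpha)\rfloor$. It uses at most $F/2$ items of the universe and has no collisions.

\begin{lemma}\label{lem:sum}
Let $\eta>0$ be a constant and $\eps'\ge0$. If a $T'$-bit blackboard protocol outputs $\sum_ia_i\pm\eps'F$ with probability at least $\eta$, then $T'+\alpha=\Omega(\Sigma(\eps'))$.
\end{lemma}
\begin{proof}
Fix the randomness and let $\ell=T'+\log(2/\eta)$. Boxes of probability less than $2^{-\ell}$ have total probability at most $\eta/2$. So on some box of probability at least $2^{-\ell}$, the protocol succeeds with conditional probability at least $\eta/2$. At least $\alpha/2$ sides of this box have at least $u=\lceil(b+1)2^{-2\ell/\alpha}\rceil$ elements.

Suppose $u\ge2$. Condition on the other coordinates, and write the uniform distribution on each large side as a mixture of uniform distributions on $u$-element sets. The vectors with a given sum form an antichain. By Fact~\ref{fact:anti}, each value of the sum has conditional probability $\bO(1/(u\sqrt\alpha))$. At most $2\eps'F+1$ values are consistent with success, so $u=\bO(1+\eps'F/\sqrt\alpha)$. This also holds if $u=1$. Since $b+1\ge F/(2\alpha)$,
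\[
2^{2\ell/\alpha}\ge\frac{b+1}u=\Omega\left(\min\left(\frac F\alpha,\frac1{\eps'\sqrt\alpha}\right)\right).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:base}
We have $T\ge\alpha/3$ and $T=\Omega(\Sigma(\eps))$.
\end{lemma}
\begin{proof}
The first bound is standard (cf.~\cite{CMY11}). Compare the empty dataset with the one in which a random server holds $[F]$, using the same randomness. At most $T$ servers speak on the empty dataset, so the outputs differ with probability at most $T/\alpha$. Since $\eps<\frac12$, they must differ with probability at least $\frac13$. For the second bound, run the protocol on a random padding and apply Lemma~\ref{lem:sum}.
\end{proof}

From now on we may ignore additive terms $\bO(\alpha)$. We next treat a large number of collisions.

\begin{lemma}\label{lem:many}
If $\beta\ge1$, then $T=\Omega(\Lambda)$ in the coordinator model.
\end{lemma}
\begin{proof}
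Let $m=\min(F,1/\eps^2)$ and $N=\lfloor\delta^4m/4\rfloor$. If $N=0$ then $\Lambda=\bO(\alpha)$, so assume $N\ge1$. Set
\[
\sigma=\frac{\sigma_0\sqrt\beta}\alpha,\qquad\tau=\frac{\sigma_0}\alpha,\qquad\lambda=(\alpha-1)\tau\in\left[\frac{\sigma_0}2,\sigma_0\right].
\]
Server $\alpha$ gets a uniformly random $Y\subseteq[N]$. The others get sets $X_1,\dots,X_{\alpha-1}$ that are independent given $Y$, with $(X_i,Y)\sim\Outside(N,\sigma,\tau)$. Let $Z$ be the size of the union of all these sets. Each coordinate contributes at most $\alpha\sigma+(\alpha\sigma)^2\le\beta$ collisions in expectation.

Replicate the instance $r=\lfloor\delta F/N\rfloor\ge\delta F/(2N)$ times. The result uses at most $F$ items. By Markov's inequality it has at most $C$ collisions with probability at least $1-\delta$. So with probability at least $1-2\delta$, the protocol determines $Z$ up to $\eps F/r\le2\eps N/\delta\le\delta\sqrt N$. Fix the randomness so that this remains true, and let $\Pi$ be the transcript. For small $\delta$, Lemma~\ref{lem:clip} gives
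\begin{equation}\label{eq:smallmse}
\mse(Z\mid\Pi,Y)\le49\sqrt\delta\,N<\lambda N/512.
\end{equation}

Let $G_i=|X_i\setminus Y|$. The event $\Pi_i=\pi$ is a union of boxes with the same $i$-th side. As the other inputs are independent of $X_i$ given $Y$, the variable $\Pi_i$ is rectangular for $(X_i,Y)$. Moreover, given $(\Pi,Y)$ the sets $X_i$ are independent, and each has the same law as it has given $(\Pi_i,Y)$.

Suppose that at least half of the links $i<\alpha$ have $H(\Pi_i)\le\frac1{200}N\sigma\ln\frac1\sigma$. By Theorem~\ref{thm:outside},
\[
\mse\Big(\sum_iG_i\,\Big|\,\Pi,Y\Big)=\sum_i\mse(G_i\mid\Pi_i,Y)\ge\frac{\lambda N}{128}.
\]
We have $Z=|Y|+\sum_iG_i-D$, where $D=\sum_{j\notin Y}\max(f_j-1,0)$. The coordinates are independent, and $\E[f_j(f_j-1)\mid j\notin Y]\le\lambda^2$, so $\Var[D]\le\lambda^2N$. Since $\lambda\le\frac1{512}$,
\[
\sqrt{\mse(Z\mid\Pi,Y)}\ge\sqrt{\lambda N/128}-\lambda\sqrt N\ge\sqrt{\lambda N/512},
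\]
which contradicts \eqref{eq:smallmse}. Hence more than half of these links exceed the entropy bound, and \eqref{eq:links} gives $T+\alpha=\Omega(\alpha N\sigma\ln\frac1\sigma)=\Omega(\Lambda)$.
\end{proof}

It remains to treat a small number of collisions.

\begin{lemma}\label{lem:few}
If $1\le C\le F$, then $T=\Omega(\min\{\Sigma(\eps-\beta/2),\Lambda\})$.
\end{lemma}
\begin{proof}
Let $m=\min(F,\beta/\eps^2)$, and let $k$ be the largest admissible number that is at most $\alpha$. We place an instance of $\Pairs$ on $k$ of the servers and replicate it $r$ times. The dataset then has $C(S)=F_1(S)-F_0(S)=rG$.

\emph{Case 1: $\beta m\ge8/\delta^4$.} Take $N=\lfloor\delta^3m/4\rfloor$, $\tau=\delta\beta$ and $r=\lfloor F/N\rfloor$. Then $t:=\tau N\ge1$. Since $\E[rG]\le\delta C$, the promise holds with probability at least $1-\delta$. So with probability at least $1-2\delta$, the output and the sizes determine $G$ up to
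\[
\eps F/r\le2\eps N\le\sqrt{\delta^3\beta N}=\delta\sqrt t.
\]
Lemma~\ref{lem:clip} and Corollary~\ref{cor:pairs} give $T=\Omega(N\log k)=\Omega(\Lambda)$.

\emph{Case 2: $\beta m<8/\delta^4$.} Now $\Lambda=\bO(\beta^{-1}\log\alpha)$. Take $N=\lfloor F/(2C)\rfloor$. If $N=0$ then $\Lambda=\bO(\alpha)$, so assume $N\ge1$. Take $\tau=\tau_0/N$ and $r=C$, and add a random padding on the unused half of $[F]$. The promise holds whenever $G\le1$. Let $\mathcal E$ be the event that the output is at most $F_1(S)-C+\eps F$. For every matrix $X$ with $G=1$, this event has probability at least $1-\delta$.

Suppose that for some fixed $X$ with $G=0$, the event $\mathcal E$ has probability at least $\tau_0^2$ over the padding and the randomness. Then with probability at least $\tau_0^2/2$, the output lies in
\[
[F_1(S)-\eps F,\ F_1(S)-C+\eps F].
\]
So $\beta\le2\eps$, and the output plus $C/2$ is within $(\eps-\beta/2)F$ of $F_1(S)$. As $X$ is fixed, Lemma~\ref{lem:sum} gives $T=\Omega(\Sigma(\eps-\beta/2))$.

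Otherwise, for every $X$ with $G\le1$, the indicator $\mathbf 1_{\mathcal E}$ differs from $G$ with probability at most $\tau_0^2$. Hence
\begin{equation}\label{eq:zeroone}
\E(G-\mathbf 1_{\mathcal E})^2\le\tau_0^2+\E[G^2\mathbf 1_{G\ge2}]\le\tau_0^2+2\E[G(G-1)]\le3\tau_0^2<\frac{\tau N}{16}.
\end{equation}
Treating the padding as public randomness, Corollary~\ref{cor:pairs} gives $T=\Omega(N\log k)=\Omega(\Lambda)$.
\end{proof}

Lemmas~\ref{lem:base}, \ref{lem:many} and~\ref{lem:few} together prove the lower bound in Theorem~\ref{thm:main}.

\subsection{Upper Bounds for Distinct Element Estimation}\label{sec:ub}
Our protocols rest on the following exact one.

\begin{theorem}\label{thm:exact}
There is a coordinator protocol that, on every dataset $S$, uses
\[
\bO\left(\alpha+F_1(S)\log\left(2+\frac{\alpha F_0(S)}{F_1(S)}\right)\right)
\]
bits in expectation, where the second term is zero if $S$ is empty. With probability at least $\frac78$, the coordinator learns the multiset of owner sets $\{i:x\in S_i\}$, $x\in\bigcup_iS_i$. In particular it learns $F_0(S)$ and the number of duplicates.
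\end{theorem}

The servers first send their sizes in unary. We stop if $F_1=0$. Otherwise only the $k\le\min(\alpha,F_1)$ nonempty servers take further part. The coordinator sends them $h=\lceil\log(1+F_1/\alpha)\rceil$. Note that $k2^h\le4F_1$, so these steps cost $\bO(\alpha+F_1)$ bits. Using public randomness, each item is put independently into one of $2^h$ buckets, which form the leaves of a complete binary tree.

A \emph{claim} for a bucket $V$ is a collection of pairs $(x,M)$, with distinct $x\in V$ and nonempty $M\subseteq[\alpha]$. The coordinator knows each $M$, and server $\min M$ knows $(x,M)$. The claim is \emph{correct} if
\[
\{(i,x):(x,M)\text{ is in the claim and }i\in M\}=\{(i,x):x\in S_i\cap V\}.
\]
A \emph{test} of a set of buckets uses fresh public random bits $r(i,x)$. Server $i$ sends a single bit. It is the parity of the bits $r(i,x)$ for its own items $x$ in these buckets, together with the bits $r(i',x)$, $i'\in M$, for its pairs $(x,M)$ in these buckets. The test passes if the bits received have even parity, and the coordinator announces the result.

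The parity received is that of $r$ on the symmetric difference of the claimed and true sets of pairs $(i,x)$. So a test always passes if all the claims are correct, and passes with probability $\frac12$ otherwise. It costs $\bO(k)$ bits. We run Algorithm~\ref{alg:solve} at the root.

\begin{algorithm}[!htb]
\caption{$\textsc{Solve}(v)$: produce claims for all buckets below the node $v$}\label{alg:solve}
\begin{algorithmic}[1]
\If{$v$ is a leaf with bucket $V$}
\For{$\ell=4,8,16,\dots$}
\State Draw a fresh public random function $g:V\to\{0,1\}^\ell$
\State Each server $i$ sends the set $g(S_i\cap V)$
\For{each value $y$ received, with set of senders $M$}
\State The coordinator sends $y$ and $M$ to server $\min M$
\State That server picks one of its items $x\in V$ with $g(x)=y$ and forms $(x,M)$
\EndFor
\State Run $\ell$ tests of the pairs just formed; if all pass, \Return them
\EndFor
\Else
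\Repeat
\State Run \textsc{Solve} on both children of $v$, with fresh randomness
\State Run $d+3$ tests of the buckets below $v$, where $d$ is the height of $v$
\Until{all these tests pass}
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix the buckets. We show by induction that a call at height $d$ returns an incorrect claim with probability at most $2^{-d-3}$. At a leaf, this probability is at most $\sum_\ell2^{-\ell}\le\frac18$. At height $d\ge1$, an iteration produces an incorrect claim with probability $p\le2^{-d-1}$. So the call errs with probability at most $\frac p{1-p}2^{-d-3}\le2^{-d-3}$. This proves correctness.

A call at height $d\ge1$ makes at most $(1-2^{-d-1})^{-1}$ iterations in expectation, and the product of these factors is at most $2$. By Wald's identity, the expected communication is at most twice the expected cost of one call to each leaf and one batch of tests at each internal node. These batches cost $\sum_d2^{h-d}\,\bO(kd)=\bO(F_1)$.

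Consider a leaf whose bucket contains $u_V$ distinct items and $w_V$ copies in total. We encode each set $M$ by its successive gaps, with $\bO(1+\log z)$ bits for a gap $z$. In the attempt with parameter $\ell$ there are at most $2^\ell$ sets and at most $w_V$ gaps, and the gaps add up to at most $\alpha2^\ell$. Since $\log z\le2\ell+z/4^\ell$, the attempt costs $\bO((w_V+k)\ell+\alpha2^{-\ell})$ bits. Its claim is correct if $g$ is injective on the $u_V$ items, which fails with probability at most $u_V^22^{-\ell}$. So the expected cost of the call is $\bO(\alpha+(w_V+k)\log(2+u_V))$.

Finally, we average over the buckets. The bucket of a given item contains at most $1+F_0/2^h$ distinct items in expectation. By Jensen's inequality,
\[
\E\sum_V(w_V+k)\log(2+u_V)\le(F_1+k2^h)\log\left(3+\frac{F_0}{2^h}\right)\le5F_1\log\left(3+\frac{\alpha F_0}{F_1}\right).
\]
The remaining terms add up to $\bO(\alpha2^h)=\bO(\alpha+F_1)$.
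\end{proof}

Let $S^q$ be the dataset obtained by keeping each item of $[n]$ independently with probability $q$, using public randomness.

\begin{lemma}\label{lem:sample}
Let $1\le\beta\le\alpha^2$, $F_0(S)\le F$ and $C(S)\le\beta F$. On $S^q$, the protocol of Theorem~\ref{thm:exact} uses $\bO(\alpha+qF\sqrt\beta\log(2\alpha/\sqrt\beta))$ bits in expectation.
\end{lemma}
\begin{proof}
By \eqref{eq:excess} and the Cauchy--Schwarz inequality, $F_1(S)\le F+\sqrt{2\beta F^2}\le3\sqrt\beta F$. The function $\varphi(x,y)=x\log(2+\alpha y/x)$ is concave, nondecreasing in each variable and homogeneous of degree one. Hence $\E\,\varphi(F_1(S^q),F_0(S^q))\le q\,\varphi(3\sqrt\beta F,F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
We first find the scale of $F_0=F_0(S)$, following \cite{FM85}. Give each item an independent public level, which is at least $\ell$ with probability $2^{-\ell}$ for each integer $\ell\ge0$. Each server reports its highest level, or that it is empty, and the coordinator announces the maximum $\ell^*$. With probability at least $0.98$ we have $F_0/100\le2^{\ell^*}\le100F_0$. In that case this step costs $\bO(\alpha\log\log(4F_0))$ bits.

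Now take $q=\min(1,10^4/(\eps^22^{\ell^*}))$ and a fresh sample $S^q$. Compute $F_0(S^q)$ by Theorem~\ref{thm:exact} and output $F_0(S^q)/q$. This estimate is exact if $q=1$. Otherwise it is unbiased with variance at most $F_0/q\le(\eps F_0)^2/100$. The theorem follows from Chebyshev's inequality, Lemma~\ref{lem:sample} with $F=F_0$, and Markov's inequality. The total failure probability is at most $0.02+\frac18+0.01+0.01<0.2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We bound the expected communication, and abort the protocol if it exceeds $100$ times the bound. If $\beta\ge1$, output $F_0(S^q)/q$ for $q=\min(1,100/(\eps^2F))$. As above, this is correct and costs $\bO(\alpha+\Lambda)$.

Let $\beta<1$, so that $F_1(S)\le2F$. For any $\eps'\ge0$, we can estimate $F_1(S)$ within $\eps'F$ with probability $0.99$ as follows. Each server rounds $|S_i|$, without bias, to an adjacent multiple of $\Delta=\max(1,\eps'F/(5\sqrt\alpha))$, and sends the multiplier. The sum is exact if $\Delta=1$, and otherwise has variance at most $\alpha\Delta^2/4=(\eps'F)^2/100$. By concavity, the cost is $\bO(\sum_i\log(2+|S_i|/\Delta))=\bO(\Sigma(\eps'))$.

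If $\beta\le2\eps$, use $\eps'=\eps-\beta/2$ and subtract $C/2$ from the estimate. By \eqref{eq:excess}, the error is at most $\eps F$. This gives the bound $\bO(\Sigma(\eps-\beta/2))$, and settles the case $C=0$.

For the other bound, use $\eps'=\eps/2$ and subtract $(F_1(S^q)-F_0(S^q))/q$, where $q=\min(1,800C/(\eps F)^2)$. This is an unbiased estimate of $F_1(S)-F_0(S)$. It is exact if $q=1$, and otherwise has variance at most $2C/q=(\eps F)^2/400$ by \eqref{eq:excess}. So it is within $\eps F/2$ with probability at least $0.99$. By Lemma~\ref{lem:sample}, with $1$ in place of $\beta$, it costs $\bO(\alpha+qF\log\alpha)=\bO(\alpha+\Lambda)$ bits. In each case the total failure probability is less than $0.2$.
\end{proof}

\section{Communication Game Lower Bounds}\label{sec:games}
In this section we prove Theorems~\ref{thm:outside} and~\ref{thm:pairs}. Both follow from one two-party inequality.

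\subsection{A Variance Decomposition}
Let $(A_j,B_j)$, $j\in[N]$, be independent and identically distributed pairs with finite range, and let $G=\sum_jz(A_j,B_j)$. Suppose there are disjoint sets $\mathcal A_0,\mathcal A_1$ and disjoint sets $\mathcal B_0,\mathcal B_1$ with two properties:
\begin{itemize}
\item The pair $(A_j,B_j)$ lies in the \emph{block} $\mathcal A_x\times\mathcal B_y$ with probability $\mu_{xy}>0$, and is then uniform on that block. It may also lie outside all four blocks.
\item The function $z$ equals a constant $z_{xy}$ on each block, and $|z_{00}-z_{01}-z_{10}+z_{11}|=1$.
\end{itemize}
Let $\Pi$ be rectangular for $(A,B)$. Put $W_j=(\Pi,A_{<j},B_{>j})$, and let $P^j_{xy}$ be the law of $W_j$ given that $(A_j,B_j)\in\mathcal A_x\times\mathcal B_y$. Parts (a) and (b) of the next lemma are the usual cut-and-paste and direct sum properties (cf.~\cite{BJKS04,SY26}).

\begin{lemma}\label{lem:var}
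In this setting:
\begin{enumerate}
\item[(a)] $P^j_{00}(w)P^j_{11}(w)=P^j_{01}(w)P^j_{10}(w)$ for all $j$ and $w$.
\item[(b)] $\sum_j\big(I(A_j;W_j\mid B_j)+I(B_j;W_j\mid A_j)\big)\le2H(\Pi)$.
\item[(c)] $\displaystyle\mse(G\mid\Pi,B)\ge\frac14\sum_j\sum_w\min_{x,y}\mu_{xy}P^j_{xy}(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w=(\pi,a_{<j},b_{>j})$, independence of the coordinates gives
\begin{multline}\label{eq:factor}
\Pr[W_j=w\mid A_j=a,B_j=b]=\Pr[A_{<j}=a_{<j},B_{>j}=b_{>j}]\\
\times\E[u_\pi(a_{<j},a,A_{>j})\mid B_{>j}=b_{>j}]\cdot\E[v_\pi(B_{<j},b,b_{>j})\mid A_{<j}=a_{<j}].
\end{multline}
This is a function of $(w,a)$ times a function of $(w,b)$. Averaging over a block gives (a).

By independence, $I(A_j;W_j\mid B_j)\le I(A_j;\Pi\mid A_{<j},B)$. The right-hand sides add up to $I(A;\Pi\mid B)\le H(\Pi)$. The other terms are symmetric, which proves (b).

For (c), consider the martingale $M_j=\E[G\mid\Pi,B,A_{\le j}]$, so that $\mse(G\mid\Pi,B)=\sum_j\E(M_j-M_{j-1})^2$. Given $(\Pi,B,A_{\le j})$, the probability that $A_{>j}=a_{>j}$ is proportional to
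\[
u_\Pi(A_{\le j},a_{>j})\prod_{l>j}\Pr[A_l=a_l\mid B_l],
\]
which does not involve $B_{\le j}$. So $M_j=\sum_{l\le j}z(A_l,B_l)+r_j(\Pi,A_{\le j},B_{>j})$ for some function $r_j$, and
\[
M_j-M_{j-1}=z(A_j,B_j)+r_j(\Pi,A_{\le j},B_{>j})-r_{j-1}(\Pi,A_{<j},B_{\ge j}).
\]
The second term is a function of $(W_j,A_j)$, and the third is a function of $(W_j,B_j)$.

Fix $w$ such that all four $P^j_{xy}(w)$ are positive. Condition on $W_j=w$ and on the block $(x,y)$. By \eqref{eq:factor}, the conditional law of $A_j$ does not depend on $y$, and that of $B_j$ does not depend on $x$. So the conditional mean of $M_j-M_{j-1}$ has the form $e_{xy}=z_{xy}+\phi_x-\psi_y$. Then $|e_{00}-e_{01}-e_{10}+e_{11}|=1$, and therefore $\sum_{x,y}e_{xy}^2\ge\frac14$. By Jensen's inequality, $w$ contributes at least $\sum_{x,y}\mu_{xy}P^j_{xy}(w)e_{xy}^2$ to $\E(M_j-M_{j-1})^2$. This proves (c).
\end{proof}

When $A_j$ and $B_j$ are bits and the blocks are single points, Pinsker's inequality and the triangle inequality give
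\begin{equation}\label{eq:pinsker}
I(B_j;W_j\mid A_j)\ge\min(\mu_{00},\mu_{01})\TV(P^j_{00},P^j_{01})^2,
\end{equation}
and the same holds with the roles of $A_j$ and $B_j$ exchanged.

\subsection{Hardness of \texorpdfstring{$\Outside$}{Outside}}
\begin{proof}[Proof of Theorem~\ref{thm:outside}]
Apply Lemma~\ref{lem:var} with $z(x,y)=x(1-y)$. Here $\mu_{11}=\sigma/2$, $\mu_{10}=\tau/2$ and $\mu_{00},\mu_{01}\ge\frac14$. By part (b), at least half of the coordinates $j$ satisfy
\[
I(A_j;W_j\mid B_j)+I(B_j;W_j\mid A_j)\le\tfrac1{50}\,\sigma\ln\tfrac1\sigma.
\]
Fix such a $j$ and omit it from the notation. Throughout, $\sigma_0$ is sufficiently small.

Let $Q=\sigma P_{11}+(1-\sigma)P_{01}$. The first information term is at least $\frac\sigma2\KL(P_{11}\|Q)$, so $\KL(P_{11}\|Q)\le\frac1{25}\ln\frac1\sigma$. Under $P_{11}$, the negative part of $\ln(P_{11}/Q)$ has expectation at most $1$. By Markov's inequality, the set where $P_{11}>\sigma^{-1/4}Q$ has $P_{11}$-measure at most $\frac4{25}+\frac4{\ln(1/\sigma)}\le\frac14$. Outside this set we have
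\begin{equation}\label{eq:ratio}
P_{11}(w)\le2\sigma^{-1/4}P_{01}(w).
\end{equation}

By \eqref{eq:pinsker}, $\TV(P_{00},P_{01})\le\sqrt{\sigma\ln(1/\sigma)}$. So the set where $P_{00}<P_{01}/2$ has $P_{01}$-measure at most $2\sqrt{\sigma\ln(1/\sigma)}$. The part of it that satisfies \eqref{eq:ratio} has $P_{11}$-measure at most $4\sigma^{1/4}\sqrt{\ln(1/\sigma)}\le\frac14$.

Thus both \eqref{eq:ratio} and $P_{00}\ge P_{01}/2$ hold on a set of $P_{11}$-measure at least $\frac12$. On that set, $P_{00}$ and $P_{01}$ are at least $\sigma^{1/4}P_{11}/4\ge\tau P_{11}$, and part (a) gives $P_{10}\ge P_{11}/2$. So $\min_{x,y}\mu_{xy}P_{xy}\ge\tau P_{11}/4$ there. Part (c) now gives $\mse(G\mid\Pi,B)\ge\frac14\cdot\frac N2\cdot\frac\tau8$.
\end{proof}

\subsection{Hardness of \texorpdfstring{$\Pairs$}{Pairs}}
We first note that it suffices to compare two of the four distributions.

\begin{lemma}\label{lem:four}
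Let $P_{00},P_{01},P_{10},P_{11}$ be distributions with $P_{00}P_{11}=P_{01}P_{10}$ pointwise, and let $\eta=\TV(P_{10},P_{01})$. Then $\sum_w\min_{x,y}P_{xy}(w)\ge1-6\sqrt\eta$.
\end{lemma}
\begin{proof}
Let $g=\sqrt{P_{00}P_{11}}=\sqrt{P_{01}P_{10}}$. Then $\sum_wg(w)\ge1-\eta$. Hence $\|\sqrt{P_{00}}-\sqrt{P_{11}}\|_2^2\le2\eta$, and $\|P_{00}-P_{11}\|_1\le2\sqrt{2\eta}$ by the Cauchy--Schwarz inequality. A geometric mean lies between its two arguments, so $\min_{x,y}P_{xy}\ge g-|P_{00}-P_{11}|-|P_{01}-P_{10}|$. Summing over $w$ gives at least $1-3\eta-2\sqrt{2\eta}\ge1-6\sqrt\eta$.
\end{proof}

Let $X$ and $\Pi$ be as in Theorem~\ref{thm:pairs}. For $J\subseteq[k]$, write $X_J$ for the rows in $J$. Given $L\subseteq[k]$ with $|L|=k/2$ and any $R\subseteq[k]$, set $A=X_L$ and $B=X_{[k]\setminus L}$, with columns $A_j$ and $B_j$. The pair $(\Pi,X_R)$ defines a partition into boxes, so it is rectangular for $(A,B)$. We apply Lemma~\ref{lem:var} to it, so that
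\[
W_j=(\Pi,X_R,A_{<j},B_{>j}).
\]
Let $\mathcal A_x$ and $\mathcal B_y$ consist of the vectors of weight $x$ and weight $y$, and let $z$ indicate that the column has total weight two. The hypotheses of the lemma hold with $z_{xy}=xy$. We have $\mu_{10}=\mu_{01}=\rho/2$, and all four $\mu_{xy}$ are at least $\tau/2$.

The next lemma is the main step. It says that for a suitable split, $W_j$ does not tell which half owns item $j$.

\begin{lemma}\label{lem:side}
If $H(\Pi)\le\rho^2N\ln k$, then there are $L$ and $R$ with $\frac1N\sum_j\TV(P^j_{10},P^j_{01})\le36\sqrt\rho$.
\end{lemma}
\begin{proof}
If $k=2$, take $L=\{1\}$ and $R=\emptyset$. By \eqref{eq:pinsker}, its symmetric version and Lemma~\ref{lem:var}(b),
\[
\sum_j\TV(P^j_{10},P^j_{01})^2\le2\sum_j\big(\TV(P^j_{00},P^j_{10})^2+\TV(P^j_{00},P^j_{01})^2\big)\le\frac{8H(\Pi)}\rho\le8\rho N,
\]
which suffices.

Now let $k\ge\rho^{-4}$. Choose $L$ uniformly among the sets of size $k/2$. Put each player in $R$ independently with probability $\theta=k^{-1/4}$. The variables $L$, $R$ and $X$ are independent. We prove the bound in expectation.

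\emph{Step 1: comparison with a product distribution.} Let $\mu$ be the law of $X$. Let $\nu$ be the law under which all entries are independent and equal to $1$ with probability $\rho/k$. For one column, the ratio $\mu/\nu$ is at most $1$ at the zero vector. It is at most $1/(1-\rho)$ elsewhere, because $\tau/\binom k2\le(\rho/k)^2$. Therefore
\[
\KL(\mu\|\nu)\le N(\rho+\tau)\ln\frac1{1-\rho}\le2\rho^2N.
\]
Define the random variables
\[
q_{ij}=\Pr\nolimits_\nu[X_{ij}=1\mid\Pi,X_{i,<j}],
\]
evaluated at the actual values of $\Pi$ and $X_{i,<j}$. They do not depend on $L$ or $R$. All expectations below are taken with $X\sim\mu$.

Fix $L$ and $R$, let $J=L\setminus R$, and for $i\in J$ define
\[
p_{ij}=\Pr\nolimits_\mu[X_{ij}=1\mid\Pi,X_{[k]\setminus J},X_{J,<j}].
\]
Let $\mu^*$ and $\nu^*$ be the conditional laws of $X_J$ given $(\Pi,X_{[k]\setminus J})$, and let $\nu_J$ be the unconditional law of $X_J$ under $\nu$. The chain rule gives
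\[
\E\KL(\mu^*\|\nu^*)\le\KL(\mu\|\nu),\qquad
\E\KL(\mu^*\|\nu_J)\le\E\KL(\mu(\cdot\mid\Pi)\|\nu)=\KL(\mu\|\nu)+H(\Pi).
\]
Since $\Pi$ is a box, the rows are independent under $\nu^*$. So under $\nu^*$, given the earlier columns, the entries of column $j$ are independent with means $q_{ij}$. Apply the chain rule over the columns, and recall that relative entropy to a product distribution is at least the sum of the relative entropies of the marginals. We obtain
\begin{equation}\label{eq:twokl}
\sum_{i\in J,\,j}\E\kl(p_{ij}\|q_{ij})\le2\rho^2N,\qquad
\sum_{i\in J,\,j}\E\kl(p_{ij}\|\rho/k)\le\rho^2N(2+\ln k).
\end{equation}

\emph{Step 2: truncation.} Let $\zeta=\rho k^{-3/4}$ and $\bar q_{ij}=\min(q_{ij},\zeta)$. Then
\[
|p_{ij}-\bar q_{ij}|\le|p_{ij}-q_{ij}|+p_{ij}\mathbf 1[p_{ij}>\zeta].
\]
From $\kl(p\|q)\ge(\sqrt p-\sqrt q)^2$ we get $|p-q|\le2\sqrt{p\kl(p\|q)}+\kl(p\|q)$. Also $\sum_{i\in J,j}\E p_{ij}\le\frac12(\rho+2\tau)N\le\rho N$. By \eqref{eq:twokl} and the Cauchy--Schwarz inequality, the first terms have total expectation at most $5\rho^{3/2}N$.

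For $p>\zeta$ we have $\kl(p\|\rho/k)\ge p(\frac14\ln k-1)\ge\frac18p\ln k$. By \eqref{eq:twokl}, the second terms have total expectation at most $10\rho^2N$. Hence, for every $L$ and $R$,
\begin{equation}\label{eq:trunc}
\sum_{i\in J,\,j}\E|p_{ij}-\bar q_{ij}|\le6\rho^{3/2}N.
\end{equation}

\emph{Step 3: an estimate that does not depend on the split.} Let
\[
\lambda_j=\frac{1-\theta}{2\theta}\sum_{i\in R}\bar q_{ij}.
\]
This is a function of $\mathcal V=(R,\Pi,X_R)$. Fix $X$, so that the $\bar q_{ij}$ are fixed numbers in $[0,\zeta]$, and let $L$ and $R$ be random. Both $\lambda_j$ and $\sum_{i\in J}\bar q_{ij}$ have mean $\frac{1-\theta}2\sum_{i\in[k]}\bar q_{ij}$. The events $i\in R$ are independent, and the events $i\in J$ are pairwise negatively correlated. So both variances are at most $k\zeta^2/\theta=\rho^2k^{-1/4}\le\rho^3$, and
\begin{equation}\label{eq:sampling}
\E\Big|\lambda_j-\sum_{i\in J}\bar q_{ij}\Big|\le2\rho^{3/2}.
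\end{equation}

Let $a_j$ indicate that column $j$ has weight one and its owner is in $L$. Let $b_j$ indicate that it has weight one and its owner is outside $L$. Then
\begin{equation}\label{eq:owner}
\E\Big|a_j-\sum_{i\in J}X_{ij}\Big|\le\theta\rho+2\tau\le\rho^{3/2}.
\end{equation}
Put $\mathcal F_j=(L,R,\Pi,X_{[k]\setminus J},X_{J,<j})$, so that $\E[X_{ij}\mid\mathcal F_j]=p_{ij}$ for $i\in J$. By \eqref{eq:trunc}, \eqref{eq:sampling} and \eqref{eq:owner}, we have $\sum_j\E\big|\E[a_j\mid\mathcal F_j]-\lambda_j\big|\le9\rho^{3/2}N$. Now $\mathcal F_j$ determines $\mathcal W_j=(L,R,W_j)$, which in turn determines $\mathcal V$ and hence $\lambda_j$. By Jensen's inequality,
\[
\sum_j\E\big|\E[a_j\mid\mathcal W_j]-\lambda_j\big|\le9\rho^{3/2}N.
\]

\emph{Step 4: symmetry.} Replacing $L$ by its complement and reversing the order of the columns leaves the information in $\mathcal W_j$ unchanged. So Steps 1--3 also give functions $\lambda'_j$ of $\mathcal V$ with
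\[
\sum_j\E\big|\E[b_j\mid\mathcal W_j]-\lambda'_j\big|\le9\rho^{3/2}N.
\]
Let $D_j=\E[a_j-b_j\mid\mathcal W_j]$ and $D'_j=\lambda_j-\lambda'_j$. Then $\sum_j\E|D_j-D'_j|\le18\rho^{3/2}N$.

Since $L$ is a uniformly random half, independent of $(X,R)$, we have $\E[a_j-b_j\mid X,R]=0$. Hence $\E[D_j\mid\mathcal V]=0$ and $D'_j=\E[D'_j-D_j\mid\mathcal V]$. It follows that $\E|D'_j|\le\E|D_j-D'_j|$, and so
\[
\sum_j\E|D_j|\le36\rho^{3/2}N.
\]
Finally,
\[
\E\big[|D_j|\,\big|\,L,R\big]=\sum_w\Big|\frac\rho2P^j_{10}(w)-\frac\rho2P^j_{01}(w)\Big|=\rho\TV(P^j_{10},P^j_{01}).
\]
Some choice of $L$ and $R$ is at least as good as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take $L$ and $R$ from Lemma~\ref{lem:side}, and note that $36\sqrt\rho<\frac1{144}$. By Lemma~\ref{lem:var}(a), Lemma~\ref{lem:four} and concavity of the square root, $\sum_j\sum_w\min_{x,y}P^j_{xy}(w)\ge N/2$. Lemma~\ref{lem:var}(c) gives
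\[
\mse(G\mid\Pi)\ge\mse(G\mid\Pi,X_R,B)\ge\frac14\cdot\frac\tau2\cdot\frac N2.\qedhere
\]
\end{proof}

\section{Applications to Duplication Detection}\label{sec:dup}
In this section we prove Theorem~\ref{thm:dup}. Write $M=\alpha s$ and $t^*=\min(C,1/\eps^2)$, so that $m=Mt^*/C$.

\subsection{Lower Bound for Duplication Detection}
Consider a $T$-bit blackboard protocol. Both answers occur, so $T\ge1$, and we may assume that $m$ exceeds a large constant. Let $\delta$ be as in Section~\ref{sec:lb}. We use $\Pairs(k,N,\tau)$ replicated $r$ times, where $N=\lfloor M/(8r)\rfloor$ and $k$ is the largest admissible number that is at most $\min(\alpha,N^{1/3})$. In both cases below we will have $N=\Theta(m)$.

Each player simulates $\lfloor\alpha/k\rfloor$ servers and divides its items among them. It therefore has room for $M/(2k)$ items. By Chebyshev's inequality and a union bound, every row has at most $N/k$ ones, except with probability $\bO(k^2/N)\le\delta$. A player with a heavier row uses the empty set instead. So each player holds at most $M/(8k)$ items. There is room to add any number $d\le C$ of fresh duplicates, spread evenly over $k/2$ pairs of players, since this adds at most $\lceil2C/k\rceil\le M/(4k)$ items to each player. The dataset uses at most $M\le n$ items of the universe. When no row is too heavy, it has $rG+d$ duplicates.

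\emph{Case 1: $t^*<\delta^{-5}$.} Take $r=2C$, $\tau=\tau_0/N$ and $d=0$. The protocol distinguishes $G=0$ from $G=1$. After amplification to error $\delta$, the probability that $G\le1$ and the answer differs from $G$ is at most $2\delta\le\tau_0^2$. As in \eqref{eq:zeroone}, the answer estimates $G$ with mean squared error less than $\tau N/16$.

\emph{Case 2: $t^*\ge\delta^{-5}$.} Take $t=\lfloor\delta^5t^*\rfloor$, $r=\lfloor\delta C/t\rfloor$ and $\tau=t/N$. Then $\tau\le16rt/M\le\delta\le\tau_0$. With $d$ added duplicates, the protocol compares $G$ with the threshold $(C-d)/r$, up to an uncertainty of
\[
\eps C/r\le2\eps t/\delta\le2\delta^{3/2}\sqrt t\le\delta\sqrt t/4.
\]
These thresholds cover $[0,t/\delta]$ with spacing $1/r\le\delta\sqrt t/4$. By Chebyshev's inequality, $|G-t|\le\sqrt{t/\delta}$ except with probability $\delta$. Cover the nonnegative part of this window by a constant number of thresholds, at most $\delta\sqrt t/2$ apart. Run the protocol at each of them, amplified so that all runs succeed with probability at least $1-\delta$. The answers determine $G$ within $\delta\sqrt t$ with probability at least $1-3\delta$. By Lemma~\ref{lem:clip}, $G$ can be estimated with mean squared error less than $t/16=\tau N/16$.

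In both cases we used $\bO(T)$ bits, so Corollary~\ref{cor:pairs} gives $T+k=\Omega(N\log k)$. Since $k\le N^{1/3}$ and $N$ is large, $T=\Omega(m\log\min(\alpha,m))$.\qed

\subsection{Upper Bound for Duplication Detection}
Let $q=\min(1,200/(C\eps^2))$. Count the duplicates of $S^q$ by Theorem~\ref{thm:exact}, and compare the count with $qC$. Suppose $S$ has $D$ duplicates, where $|D-C|>\eps C$. If $q=1$, there is no sampling error. Otherwise, by Chebyshev's inequality, the comparison is wrong with probability at most $D/(q(D-C)^2)\le2/(qC\eps^2)=0.01$.

Since $\E F_1(S^q)\le qM=\bO(m)$, the expected communication is $\bO(\alpha+m\log\alpha)$. This equals $\bO(\alpha+m\log\min(\alpha,m))$, because $m\log(\alpha/m)\le\alpha$. Aborting at $100$ times this bound completes the proof of Theorem~\ref{thm:dup}.\qed

\section{Conclusion}
We have determined, up to an absolute constant, the public-randomness communication complexity of distinct element estimation under any bounds on the numbers of distinct elements and pairwise collisions. The size of the universe plays no role. The logarithmic factor that remains is the cost of saying which servers hold an item. Two additive terms lie outside this characterization, and we do not claim that either is optimal. They are the $\bO(\alpha\log\log F_0)$ bits used to find the scale of $F_0$ when no bound is given, and the $\bO(\alpha\log(\alpha n))$ bits used to simulate public randomness.

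\end{document}
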